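# Open charm and charmonium decays in strong magnetic fields with exact Landau states and spin mixing

Claude

*Autonomous unpublished manuscript*

**Abstract**

The widths of $D^*\to D\pi$ and $\Psi(3770)\to D\bar D$ in a magnetic field have so far been estimated by inserting shifted masses into zero-field formulas. Here they are derived from the eigenstates in the field, using a hadronic Hamiltonian constrained by heavy quark spin symmetry. The results hold for each polarization and include all Landau levels, the recoil of the heavy meson, and the effect of pseudoscalar–vector mixing on the decay vertex. They reverse the pattern predicted earlier for the charged $D^*$. From the lowest Landau level, $D^{*+}\to D^0\pi^+$ is closed for $0.12\le eB/m_\pi^2\le5$, where it was expected to dominate. The $D^{*+}$ with spin along the field has no strong decay in this range once $eB>0.45\,m_\pi^2$. For the opposite spin, the $D^+\pi^0$ width grows by a factor of about 90 at $eB=5m_\pi^2$. For $\Psi(3770)\to D\bar D$, the Landau sums for an extended vertex and the spin-mixing factors are obtained in closed form. A sum rule shows that the usual lowest-Landau-level prescription misplaces the decay strength at first order in the field.

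## I. Introduction

Charmed hadrons have received much attention as probes of the magnetic fields, of order $eB\sim m_\pi^2$ and larger, produced in non-central heavy ion collisions [1]. Their spectra in a field have been calculated in quark models [2–4], with QCD sum rules [5], and in models of magnetized matter [6]. Three effects are well established: Landau quantization, Zeeman splitting, and the mixing of a pseudoscalar meson with the longitudinal vector meson (PV mixing).

The strong decays are less well understood. Mishra and Misra [7,8] computed $D^*\to D\pi$ and $\Psi(3770)\to D\bar D$ by using field-dependent masses in the zero-field widths of a composite hadron model. In Ref. [8], $D^{*+}\to D^0\pi^+$ is strongly enhanced at large fields, $D^{*+}\to D^+\pi^0$ is suppressed, and the charged PV coupling grows with the field. De, Parui and Mishra [9] later included nuclear matter and spin-dependent Landau masses, and also found $D^0\pi^+$ to be the dominant mode. In these calculations the decay products are plane waves, the pion has its vacuum mass, and mixing affects only the masses.

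Light hadrons have been treated more completely. Chernodub [10] observed that the Landau energy of the pion can close the decays of the $\rho$ meson, and Filip [11] applied this argument to the $K^*$ and other resonances. Landau sums are known for $\rho\to\pi\pi$ [12,13], for the $\phi$ and $K^{*0}$ [14], and for weak pion decay [15]. The weak-field expansion of the $\rho$ width is given in Ref. [16]. These works supply the orbital methods used below. The charm problem has an additional feature: the energy released in $D^*\to D\pi$ is only about 6 MeV. The Zeeman, mixing, cyclotron and recoil energies all compete with it and must be treated together.

The present work carries out this combined treatment. Its main results are the $D^*$ widths, Eqs. (8), (11) and (13), and the charmonium widths, Eqs. (17), (18), (22) and (23). They are of lowest order in the decay vertex and involve no expansion in $eB$.

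The paper is arranged as follows. Section II gives the $D$ and $D^*$ eigenstates. Section III derives the widths. Section IV evaluates them, compares them with earlier results and discusses their accuracy. Section V is a summary.

## II. Energy levels of $D$ and $D^*$ mesons in a magnetic field

Let the field be static, uniform and along $z$, and write $b=eB>0$. The index $a=0,+$ labels the $c\bar u$ and $c\bar d$ mesons, with pseudoscalar mass $M_a$ and hyperfine splitting $\Delta_a$. The Pauli matrices $\boldsymbol\sigma_c$ and $\boldsymbol\sigma_\ell$ act on the charm spin and on the spin of the light degrees of freedom. The heavy meson Hamiltonian with its leading magnetic couplings [17,18] is

$$
H_a=M_a+\epsilon_a+\frac{\boldsymbol\Pi^2}{2M_a}+\frac{\Delta_a}{4}(3+\boldsymbol\sigma_c\cdot\boldsymbol\sigma_\ell)-h\,\sigma_c^z-\ell_a\,\sigma_\ell^z . \tag{1}
$$

Here $\boldsymbol\Pi$ is the kinetic momentum, $h=b/(3m_c)$ and $\ell_a$ are the heavy and light magnetic energies, and $\epsilon_a$ is a spin-independent shift. The derivations hold for arbitrary functions $\epsilon_a(B)$ and $\ell_a(B)$.

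For a charged meson the kinetic term has eigenvalues $(N+\frac12)\omega_c+p_z^2/2M_+$, with $\omega_c=b/M_+$. The spin part is the Breit–Rabi problem, known for heavy-light mesons from Refs. [2,3]. Define

$$
w=\ell-h,\qquad \zeta=\ell+h,\qquad \tan2\theta=\frac{2w}{\Delta},\qquad \delta=\tfrac12\left(\sqrt{\Delta^2+4w^2}-\Delta\right), \tag{2}
$$

with $|\theta|<\pi/4$ and the index $a$ suppressed. The singlet and the $S_z=0$ triplet are connected by the matrix element $-w$. With $\beta=\theta+\pi/4$ and the charm spin written first, the eigenstates and their internal energies are

$$
\begin{aligned}
|P\rangle&=\sin\beta\,|{\downarrow\uparrow}\rangle-\cos\beta\,|{\uparrow\downarrow}\rangle, &\quad \mathcal E_P&=M+\epsilon-\delta,\\
|V_0\rangle&=\cos\beta\,|{\downarrow\uparrow}\rangle+\sin\beta\,|{\uparrow\downarrow}\rangle, & \mathcal E_{V_0}&=M+\epsilon+\Delta+\delta,\\
|V_{+1}\rangle&=|{\uparrow\uparrow}\rangle,\quad |V_{-1}\rangle=|{\downarrow\downarrow}\rangle, & \mathcal E_{V_{\pm1}}&=M+\epsilon+\Delta\mp\zeta .
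\end{aligned}\tag{3}
$$

For $w$ linear in $b$, the vacuum radiative width is $\Gamma(D^*\to D\gamma)=e^2(w/b)^2k_\gamma^3/3\pi$. Comparison with the coupling $g_{PV}$ of Refs. [5,8] gives

$$
|w|=\frac{g_{PV}\,b}{2m_{av}},\qquad m_{av}=M+\frac\Delta2,\qquad \zeta=w+2h . \tag{4}
$$

Thus, given $m_c$, the radiative width also fixes the Zeeman splitting, including that of the neutral $D^{*0}$.

The states $P$ and $V_0$ have the same orbital energy, so Landau quantization does not bring them closer together. Reference [8] uses the mass $(m_V^2-b)^{1/2}$ for the longitudinal $D^{*+}$. That value belongs to a transverse state, as the spectra in Refs. [5,9] show. Refitting $g_{PV}$ to the vacuum width with this mass produces a factor $(m_V^2-m_P^2-2b)^{-3/2}$, which accounts for the reported growth of the coupling. No such factor arises from Eq. (1).

## III. Two-body decay widths with exact eigenstates

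### A. Decay width of $D^*\to D\pi$

By heavy quark spin symmetry, the pion couples only to $\boldsymbol\sigma_\ell$ [17]. Let $\Phi_i$ and $\Phi_f$ be the orbital wave functions of the heavy mesons. The amplitude to emit a pion in a normalized mode $\phi$ of energy $\omega$ is

$$
\mathcal M=\frac{G}{\sqrt{2\omega}}\sum_j\langle f|\sigma_\ell^j|i\rangle\int d^3r\;\Phi_f^*\,\big[\Pi_jF(\boldsymbol\Pi^2)\phi\big]^*\,\Phi_i , \tag{5}
$$

where $\boldsymbol\Pi$ now acts on the pion. This expression is gauge invariant. The pion is relativistic, and $b/m_\pi^2$ is kept to all orders, as in Ref. [19].

Leading-order chiral perturbation theory has $F=1$. I keep an arbitrary continuous real form factor, so that the composite model of Ref. [8] is covered by the choice $F\propto\sqrt\omega\,A^{D^*}$. In each charge channel, $G$ is fixed by the vacuum width.

**Spin factors.** Put $\sigma_0=\sigma_\ell^z$ and $\sigma_{\pm1}=(\sigma_\ell^x\pm i\sigma_\ell^y)/\sqrt2$, and define $\Pi_0$ and $\Pi_{\pm1}$ in the same way. Then

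$$
\sum_j\sigma^j_\ell(\Pi_j\phi)^*=\sum_q\sigma_q(\Pi_q\phi)^* . \tag{6}
$$

A transition in which the spin projection decreases by $\lambda=m_i-m_f$ selects the single term $q=-\lambda$. Its spin factor is $S=|\langle f|\sigma_{-\lambda}|i\rangle|^2$.

Let primes denote the final meson. Equation (3) gives

$$
\langle P'|\sigma_0|V_0\rangle=\sin(\beta+\beta'),\quad
\langle P'|\sigma_{-1}|V_{+1}\rangle=-\sqrt2\cos\beta',\quad
\langle P'|\sigma_{+1}|V_{-1}\rangle=\sqrt2\sin\beta'. \tag{7}
$$

The other elements follow in the same way and are collected in Table I. Each row sums to $\boldsymbol\sigma_\ell^2=3$.

*Table I. Spin factors $S$.*

| | $P'$ | $V_0'$ | $V_{+1}'$ | $V_{-1}'$ |
|---|---|---|---|---|
| $V_{+1}$ | $1-\sin2\theta'$ | $1+\sin2\theta'$ | 1 | 0 |
| $V_0$ | $\cos^2(\theta+\theta')$ | $\sin^2(\theta+\theta')$ | $1+\sin2\theta$ | $1-\sin2\theta$ |
| $V_{-1}$ | $1+\sin2\theta'$ | $1-\sin2\theta'$ | 0 | 1 |

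Substituting masses into the vacuum formula amounts to setting the first column equal to one. It misses the $D^*D^*\pi$ and $D\to D^*\pi$ vertices, which contribute once the states are mixed.

**The channel $D^{*0}\to D^0\pi^0$.** All orbital states are plane waves. For a parent at rest, the angular average $\langle|k_\lambda|^2\rangle=k^2/3$ and the golden rule give

$$
\Gamma=\frac{G^2S\,F^2k^3}{6\pi(1+\omega/M_0)},\qquad \omega+\frac{k^2}{2M_0}=\mathcal E_i-\mathcal E_f . \tag{8}
$$

Here and below, $F$ is evaluated at $\omega^2-m_\pi^2$. At $B=0$, Eq. (8) with the appropriate masses is the vacuum width of each channel.

**Landau overlaps.** For charge $+e$ one has $[\Pi_x,\Pi_y]=ib$. Hence $\Pi_{+1}=\sqrt b\,\hat a$ and $\Pi_{-1}=\sqrt b\,\hat a^\dagger$, with $[\hat a,\hat a^\dagger]=1$. The guiding centre $\mathbf X=(x+\Pi_y/b,\;y-\Pi_x/b)$ commutes with $\hat a$ and $\hat a^\dagger$.

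The transverse states are $|n,\nu\rangle$, where $n$ is the Landau level and $\nu$ labels the guiding centre. They do not depend on the mass, so the $D^+$, $D^{*+}$ and $\pi^+$ share one basis. In terms of these operators,

$$
e^{-i\mathbf K_\perp\cdot\mathbf r}=e^{-i\mathbf K_\perp\cdot\mathbf X}\,e^{\alpha\hat a^\dagger-\alpha^*\hat a},\qquad \alpha=-\frac{K_x+iK_y}{\sqrt{2b}} . \tag{9}
$$

The first factor is unitary and drops out of the sum over final guiding centres. The second is the displacement operator, whose matrix elements are standard [20]. With $u=K_\perp^2/2b$,

$$
I_{nN}(u)\equiv\sum_{\nu'}|\langle n,\nu'|e^{-i\mathbf K_\perp\cdot\mathbf r}|N,\nu\rangle|^2
=\frac{n_<!}{n_>!}\,u^{|n-N|}e^{-u}\big[L_{n_<}^{|n-N|}(u)\big]^2 , \tag{10}
$$

where $n_<$ and $n_>$ are the smaller and the larger of $n$ and $N$.

**The channel $D^{*+}\to D^+\pi^0$.** Let the parent be in level $N$ with $p_z=0$, the daughter in level $n$, and the pion have momentum $\mathbf k$. Equations (5) and (10) give

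$$
\Gamma=G^2S\sum_n\int\frac{d^3k}{(2\pi)^2\,2\omega}F^2|k_\lambda|^2I_{nN}(u)\;
\delta\Big(\mathcal E_i-\mathcal E_f+(N-n)\omega_c-\frac{k_z^2}{2M_+}-\omega\Big).
$$

Now $d^3k=2\pi b\,du\,dk_z$, $\partial\omega/\partial u=b/\omega$ and $|k_{\pm1}|^2=bu$. Integrating over $u$ yields

$$
\Gamma=\frac{G^2S}{4\pi}\sum_n\int dk_z\,F^2\,I_{nN}(u)\times
\begin{cases}k_z^2,&\lambda=0,\\ bu,&\lambda=\pm1,\end{cases} \tag{11}
$$

where

$$
\omega=\mathcal E_i-\mathcal E_f+(N-n)\omega_c-\frac{k_z^2}{2M_+},\qquad u=\frac{\omega^2-m_{\pi^0}^2-k_z^2}{2b}. \tag{12}
$$

The sum and the integral run over $\omega>0$ and $u\ge0$.

**The channel $D^{*+}\to D^0\pi^+$.** The pion now occupies level $n$, with energy $\omega_n=[m_{\pi^+}^2+(2n+1)b+k_z^2]^{1/2}$. The $D^0$ has momentum $(\mathbf K_\perp,-k_z)$. The operator $\Pi_{-\lambda}$ acts on the pion mode as

$$
\Pi_0\phi_n=k_z\phi_n,\qquad \Pi_{-1}\phi_n=\sqrt{b(n+1)}\,\phi_{n+1},\qquad \Pi_{+1}\phi_n=\sqrt{bn}\,\phi_{n-1}.
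$$

The remaining overlap is again Eq. (10). The $D^0$ recoil energy is $(2bu+k_z^2)/2M_0$, so integrating the energy delta function over $u$ supplies a factor $M_0/b$. The result is

$$
\Gamma=\frac{G^2S}{4\pi}\sum_n\int_{u\ge0} dk_z\,\frac{M_0}{\omega_n}F^2\times
\begin{cases}
b(n+1)\,I_{n+1,N}(u),&\lambda=+1,\\
k_z^2\,I_{nN}(u),&\lambda=0,\\
bn\,I_{n-1,N}(u),&\lambda=-1,
\end{cases}\tag{13}
$$

with

$$
u=\frac{M_0}{b}\Big[\mathcal E_i-\mathcal E_f+(N+\tfrac12)\omega_c-\omega_n\Big]-\frac{k_z^2}{2b}. \tag{14}
$$

Equations (11) and (13) are finite sums of integrals of bounded functions over bounded intervals. The widths are therefore finite at every Landau threshold. The recoil of the neutral daughter removes the inverse square root singularities of one-dimensional phase space.

**The limit $B\to0$.** For $N=0$, $I_{n0}=e^{-u}u^n/n!$ is a Poisson distribution. The variable $2bn$ then has mean $K_\perp^2$ and variance $2bK_\perp^2$, which vanishes with $b$. The transverse weights in Eq. (13) sum over $n$ to $bu$ and $b(u+1)$, and both tend to $K_\perp^2/2$. The Landau sums thus restore transverse momentum conservation. Equations (11) and (13) reduce to the vacuum width as distributions in the released energy.

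### B. Decay width of $\Psi(3770)\to D\bar D$

Consider a $\Psi(3770)$ at rest with polarization $m$ and energy $E_m$, decaying to $P\bar P$. The daughters have zero spin projection, so their relative orbital angular momentum along the field equals $m$. The amplitude factorizes into a spin part and an orbital part.

**Spin factors.** I treat the parent as a $1D$ state and use the usual heavy quark spin recoupling [21]. The $c\bar c$ spin is conserved in the decay. The two units of orbital angular momentum pass to the light pair and the relative motion. In a $P$ wave, this requires the light pair to be a spin triplet.

The state $\bar P$ is obtained from Eq. (3) by $\theta\to-\theta$. Write $c=\cos2\theta$ and $s=\sin2\theta$. Up to an overall sign, the light-triplet part of $|P\rangle|\bar P\rangle$ is

$$
\tfrac12|0\rangle_h|0\rangle_\ell-\tfrac c2\big(|{+}\rangle_h|{-}\rangle_\ell+|{-}\rangle_h|{+}\rangle_\ell\big)-\tfrac s2|\mathrm S\rangle_h|0\rangle_\ell . \tag{15}
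$$

Here $|0\rangle$ and $|\pm\rangle$ are triplet states, and $|\mathrm S\rangle_h=(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle)/\sqrt2$ is the $c\bar c$ singlet.

For the ${}^3D_1$ state, couple the light triplet and the $P$ wave to $j=2$, and then couple the heavy triplet and $j=2$ to $J=1$. The overlaps with Eq. (15) are

$$
\begin{aligned}
m=0:&\quad-\tfrac12\sqrt{\tfrac25}\sqrt{\tfrac23}-c\sqrt{\tfrac3{10}}\sqrt{\tfrac12}=-\frac{2+3c}{2\sqrt{15}},\\
m=\pm1:&\quad-\tfrac12\sqrt{\tfrac3{10}}\sqrt{\tfrac12}-\tfrac c2\Big(\sqrt{\tfrac1{10}}\sqrt{\tfrac16}+\sqrt{\tfrac35}\Big)=-\frac{3+7c}{4\sqrt{15}} .
\end{aligned}
$$

Both equal $-5/(2\sqrt{15})$ at zero field.

The parent is also mixed. The operator $-h(\sigma_c^z-\sigma_{\bar c}^z)$ leaves the orbital state unchanged, so its allowed transition is ${}^3D_1\to{}^1D_2$, to the $\eta_{c2}$. The transition to the $\eta_c'$ used in Refs. [7,8] requires $S$–$D$ mixing or relativistic corrections.

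Since $(\sigma_c^z-\sigma_{\bar c}^z)|0\rangle_h=2|\mathrm S\rangle_h$, the mixing matrix element is $2hC_m$, with $C_0=\sqrt{2/5}$ and $C_{\pm1}=\sqrt{3/10}$. In this two-level space the parent is

$$
\cos\chi_m|{}^3D_1\rangle-\sin\chi_m|{}^1D_2\rangle,\qquad \tan2\chi_m=\frac{4hC_m}{m_{\eta_{c2}}-m_\Psi}. \tag{16}
$$

The overlap of ${}^1D_2$ with Eq. (15) is $-\frac s2\sqrt{2/3}$ for $m=0$ and $-\frac s2\sqrt{1/2}$ for $m=\pm1$. Dividing the total by its zero-field value gives

$$
Z_0=\frac{2+3c}{5}\cos\chi_0-C_0\,s\sin\chi_0,\qquad
Z_{\pm1}=\frac{3+7c}{10}\cos\chi_1-C_1\,s\sin\chi_1 . \tag{17}
$$

The ${}^3D_2$ and ${}^3D_3$ admixtures are of order $B^2$. Their overlaps with Eq. (15) are proportional to $1-c$, so they affect $Z_m$ only at order $B^4$.

The width in channel $a$ is then

$$
\Gamma_{m}=Z_m^2\,\hat\Gamma_m(T),\qquad \hat\Gamma_m(T)=2\pi\langle v_m|\delta(T-H_{\rm rel})|v_m\rangle,\qquad T=E_m-2\mathcal E_P . \tag{18}
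$$

Here $H_{\rm rel}$ is the kinetic energy of the pair. The vertex creates the relative wave function $v_m(\mathbf p)=\gamma\,p_m\,e^{-R^2\mathbf p^2/2}$, where $p_0=p_z$ and $p_{\pm1}=(p_x\pm ip_y)/\sqrt2$.

**The neutral pair.** For $D^0\bar D^0$, $H_{\rm rel}=\mathbf p^2/M$ and

$$
\hat\Gamma^{\rm free}(T)=\frac{\gamma^2M}{6\pi}\,p^3e^{-R^2p^2},\qquad p^2=MT . \tag{19}
$$

**The charged pair.** Gauge invariance requires a Wilson line between the $D^+$ and the $D^-$, which I take to be straight. Any field-dependent correction to $v_m$ starts at order $B^2$, because parity requires odd partial waves and charge conjugation then requires even powers of $B$.

Factor out the Wilson line in the standard way [22]. At zero total pseudomomentum, the kinetic momenta of the two mesons are $\pm\mathbf p-\frac e2\mathbf B\times\mathbf r$. Therefore

$$
H_{\rm rel}=\frac{\mathbf p^2}{M}+\frac{b^2r_\perp^2}{4M}. \tag{20}
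$$

The transverse motion is that of an oscillator, with energies $(2n+|m|+1)\omega_c$. With $t=2p_\perp^2/b$, its eigenfunctions normalized to the measure $d^2p/(2\pi)^2$ are

$$
\left[\frac{8\pi\,n!}{b\,(n+|m|)!}\right]^{1/2}t^{|m|/2}L_n^{|m|}(t)\,e^{-t/2}e^{im\varphi}.
$$

Their overlaps with $v_m$ follow from

$$
\int_0^\infty dt\;t^lL_n^l(t)\,e^{-\eta t}=\frac{(n+l)!}{n!}\,\frac{(\eta-1)^n}{\eta^{n+l+1}},
$$

evaluated at $\eta=(1+\tau)/2$, where $\tau=bR^2/2$. With $\xi=(1-\tau)/(1+\tau)$, the squared overlaps are

$$
\gamma^2e^{-R^2p_z^2}\,\frac{b\,\xi^{2n}}{2\pi(1+\tau)^2}\times
\begin{cases}p_z^2,&m=0,\\ b(n+1)/(1+\tau)^2,&m=\pm1.\end{cases} \tag{21}
$$

The $p_z$ integral in Eq. (18) supplies a factor $M/|p_z|$. Hence

$$
\hat\Gamma_0=\frac{\gamma^2Mb}{2\pi(1+\tau)^2}\sum_n\xi^{2n}\,k_n\,e^{-R^2k_n^2},\qquad k_n^2=MT-(2n+1)b, \tag{22}
$$

$$
\hat\Gamma_{\pm1}=\frac{\gamma^2Mb^2}{2\pi(1+\tau)^4}\sum_n(n+1)\,\xi^{2n}\,\frac{e^{-R^2q_n^2}}{q_n},\qquad q_n^2=MT-(2n+2)b, \tag{23}
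$$

where the sums run over open levels. At $R=0$ these are the nonrelativistic counterparts of the known $\rho^0\to\pi^+\pi^-$ sums [12,13]. A Gaussian multiplied by a polynomial in $\mathbf p^2$, as in Ref. [8], is handled by differentiating the overlaps with respect to $R^2$ before squaring.

**A sum rule.** Equations (18) and (20) imply

$$
\int dT\,\hat\Gamma_m=2\pi\langle v_m|v_m\rangle,\qquad
\overline T(B)-\overline T(0)=\frac{b^2}{4M}\frac{\langle v_m|r_\perp^2|v_m\rangle}{\langle v_m|v_m\rangle}, \tag{24}
$$

where $\overline T$ is the mean of $T$ with weight $\hat\Gamma_m$. Landau quantization conserves the total strength and moves its centroid only at order $b^2$.

The lowest-Landau-level prescription replaces $\hat\Gamma_m(T)$ by $\hat\Gamma^{\rm free}(T-b/M)$. It moves the centroid by $b/M$ and so violates Eq. (24) at first order in the field.

**Threshold singularities.** Equation (23) diverges at $q_n=0$, and near these points $\Gamma_m$ must be read as an energy-dependent width. Summing the $D\bar D$ loops gives a propagator $\mathcal G_m(E)$ with $\mathrm{Im}\,\mathcal G_m^{-1}=\Gamma_m^{\rm tot}(E)/2$. The decay probability per unit energy in either channel then obeys

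$$
\frac{\Gamma_m|\mathcal G_m|^2}{2\pi}\le\frac{2}{\pi\,\Gamma_m^{\rm tot}} .
$$

Each divergence therefore produces a zero in the transverse line shape.

## IV. Results and Discussions

For a direct comparison I use the couplings of Ref. [8]: $g_{PV}=0.9089$ for the charged mesons, $g_{PV}=3.426$ for the neutral mesons, and $m_c=1600$ MeV. The masses in MeV are

$$
M_+=1869.65,\quad M_0=1864.83,\quad \Delta_+=140.61,\quad \Delta_0=142.02,\quad m_{\pi^+}=139.57,\quad m_{\pi^0}=134.98 .
$$

I set $F=1$ and $\epsilon_a=0$, and consider $x=eB/m_{\pi^+}^2\le5$. A charged parent is taken in the level $N=0$, as in Refs. [8,9].

The signs of $w_a$ are fixed uniquely by requiring $\ell_a$ to have the sign of the light antiquark charge. Equation (4) then gives, in MeV,

$$
w_+=4.563x,\quad \zeta_+=12.68x,\quad w_0=-17.24x,\quad \zeta_0=-9.12x,\quad \omega_c=10.42x . \tag{25}
$$

At $x=5$ the $D^+$ and the longitudinal $D^{*+}$ lie at 1892 and 2040 MeV. Extrapolation to $x=10$ gives 1908 and 2076 MeV, compared with 1674 and 2251 MeV from the field-dependent coupling of Ref. [8].

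**Closure of the charged pion channels.** The largest energy release in $D^{*+}\to D^0\pi^+$ occurs for $V_{-1}\to P$. In MeV it is

$$
Q(x)=5.86+17.89x+\delta_0(x)-139.57\big(\sqrt{1+x}-1\big). \tag{26}
$$

Every term is convex in $x$. The function vanishes at $x=0.118$, and $Q(1)=-32.0$ and $Q(5)=-66.3$. By convexity, the channel is closed for all polarizations when $0.12\le x\le5$, and closed by at least 32 MeV when $1\le x\le5$. This conclusion does not depend on the decay vertex.

Reference [8] obtains 0.66 MeV for this width at $x=5$ from mixing alone, and also finds a rise at large fields when the heavy meson Landau shifts are included. The difference comes from the pion's Landau energy, the last term of Eq. (26), which is 202 MeV at $x=5$. Parents in sufficiently high Landau levels can still emit a $\pi^+$, at the rate given by Eq. (13).

The same argument keeps $D^{*0}\to D^+\pi^-$ closed. Its largest energy release is convex and equals $-2.4$ MeV at $x=0$ and about $-180$ MeV at $x=5$. Pion transitions between two $V$ levels are also closed for $x\le5$, since all the gaps are smaller than the corresponding pion mass.

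**Polarization dependence.** For $D^{*+}\to D^+\pi^0$, the energy releases in MeV are

$$
Q_{\pm1}=5.63\mp12.68x+\delta_+,\qquad Q_0=5.63+2\delta_+ . \tag{27}
$$

The $m=0$ and $m=-1$ channels are always open. Since $d\delta_+/dx<4.57$, $Q_{+1}$ decreases monotonically, and it vanishes at $x=0.446$. For $0.45\le x\le5$, the $m=+1$ state therefore has no strong decay.

To evaluate Eq. (11), let $\kappa_n$ be the end point of the $k_z$ range and $\bar u_n$ the value of $u$ at $k_z=0$. Then $u=\bar u_n(1-k_z^2/\kappa_n^2)$, up to a relative error $\kappa_n^2/4M_+^2<0.2\%$. This gives

$$
\Gamma_{0}=\frac{G^2S}{2\pi}\sum_n\frac{\kappa_n^3\,\bar u_n^{\,n}}{n!}\,(J_n-J_{n+1}),\qquad
\Gamma_{\pm1}=\frac{G^2S}{2\pi}\sum_n\frac{b\,\kappa_n\,\bar u_n^{\,n+1}}{n!}\,J_{n+1}, \tag{28}
$$

where $J_j=\int_0^1dt\,(1-t^2)^je^{-\bar u_n(1-t^2)}$.

For the fields in Table II, only $n=0$ and $n=1$ contribute and $\bar u_n<0.14$, so a few terms of the exponential series suffice. For example, at $x=5$ and $m=-1$ one has $S=1.309$, $(\kappa_0,\bar u_0)=(149.8\text{ MeV},\,0.128)$ and $(\kappa_1,\bar u_1)=(74.2\text{ MeV},\,0.031)$. The vacuum momentum is 38.0 MeV.

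*Table II. Partial widths divided by their vacuum values. The last row applies the prescription of Ref. [8] with the same $F=1$: shifted masses for $m=0$, the vacuum width for $m=\pm1$, and $S=1$.*

| Channel | $m$ | $x=1$ | $x=2$ | $x=3$ | $x=5$ |
|---|---|---|---|---|---|
| $D^{*+}\to D^0\pi^+$ | all | 0 | 0 | 0 | 0 |
| $D^{*+}\to D^+\pi^0$ | $+1$ | 0 | 0 | 0 | 0 |
| | $0$ | 1.1 | 1.4 | 1.9 | 3.4 |
| | $-1$ | 7.1 | 18 | 34 | 87 |
| $D^{*0}\to D^0\pi^0$ | $+1$ | 5.4 | 16 | 37 | 116 |
| | $0$ | 1.9 | 5.1 | 10 | 24 |
| | $-1$ | 0 | 0 | 0 | 0.04 |
| | average | 2.4 | 7.1 | 16 | 47 |
| | mass substitution | 1.3 | 2.8 | 6.0 | 21 |

The largest $D^{*0}$ width belongs to a transverse state, which Ref. [8] takes to be unaffected by the field. The longitudinal width carries the factor $S=\Delta_0^2/(\Delta_0^2+4w_0^2)$, which equals 0.40 at $x=5$.

The $m=-1$ state of the $D^{*0}$ has no strong decay for $1.0<x<4.5$. This window is sensitive to the inputs. The minimum energy release is

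$$
7.04\text{ MeV}-\frac{\Delta_0}{2}\left(1-\sqrt{1-\zeta_0^2/w_0^2}\right)=-3.7\text{ MeV}.
$$

The window exists only if $|\zeta_0/w_0|>0.43$, and Eq. (25) gives 0.53.

**Charmonium.** The effect of Landau quantization can be shown without choosing a model for $E_m$. Let $y=b/(M_+T)$ and $r_m=\hat\Gamma_m/\hat\Gamma^{\rm free}$. For $R=0$,

$$
r_0=3y\sum_n\sqrt{1-(2n+1)y},\qquad r_{\pm1}=3y^2\sum_n\frac{n+1}{\sqrt{1-(2n+2)y}} . \tag{29}
$$

The lowest-Landau-level prescription gives $(1-y)^{3/2}$ for every polarization. Table III compares the two.

*Table III. Orbital factors for $\Psi(3770)\to D^+D^-$.*

| $y$ | 0.30 | 0.45 | 0.60 | 0.90 |
|---|---|---|---|---|
| $r_0$ | 1.04 | 1.00 | 1.14 | 0.85 |
| $r_{\pm1}$ | 0.43 | 1.92 | 0 | 0 |
| $(1-y)^{3/2}$ | 0.59 | 0.41 | 0.25 | 0.03 |

The longitudinal decay is hardly suppressed until just before it closes. For $1/3<y<1$, the prescription underestimates it by the factor $3y/(1-y)$.

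For $1/2<y<1$, only the longitudinal state can decay to $D^+D^-$. This follows from angular momentum conservation and holds for any vertex. With the vacuum value $T=34.4$ MeV, the interval is $1.65<x<3.3$. Mass shifts of order $B^2$ will move these end points.

The spin factors are a smaller correction. For $D^0\bar D^0$ at $x=3$, mixing of the daughters alone gives $(Z_0^2,Z_{\pm1}^2)=(0.78,0.75)$. With an illustrative splitting $m_{\eta_{c2}}-m_\Psi=60$ MeV, mixing of the parent raises these to $(0.90,0.84)$. The two effects are of the same order in $B$ and should be kept together.

**Accuracy and scope.** The formulas are exact in the field for the stated Hamiltonian and vertices, which are themselves approximations to QCD. They omit vertex corrections of relative order $\omega/M$ and $\Lambda_{\rm QCD}/m_c$, pion loops, the magnetic polarizability of the pion, final-state interactions, and the $2S$ component of the $\Psi(3770)$. Corrections in $eB/m_\rho^2$ grow towards the upper end of the field range. The entries of Table II should therefore be regarded as leading-order values.

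The shifts $\epsilon_a$ cancel exactly in every $\pi^0$ channel, and enter Eq. (26) only through $\epsilon_+-\epsilon_0$. They can be estimated from the quark diamagnetic energy $(e_qB)^2\langle r_\perp^2\rangle/8M_q$. The wave functions of Ref. [8] give $\epsilon_+-\epsilon_0\approx-0.5x^2$ MeV, which is well within the margin of closure and increases it. The charmonium energy release $T$ has no such cancellation, which is why Table III is given in terms of $y$.

As in Refs. [7–9], the field is static. The fields in heavy ion collisions are much shorter lived than the $D^*$, so these widths cannot be converted directly into yields. That would require a time-dependent calculation.

## V. Summary

The widths of $D^*\to D\pi$ and $\Psi(3770)\to D\bar D$ have been derived for each polarization from the Landau and spin eigenstates in a uniform magnetic field. The $D^*$ results hold for any initial Landau level and any form factor, and need no parameters beyond those of the earlier mass-substitution calculations.

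For a $D^{*+}$ in the lowest Landau level, the $D^0\pi^+$ channel closes at $eB\simeq0.12\,m_\pi^2$ and remains closed over the range studied. The only strong decay left is $D^+\pi^0$. It closes for spin along the field and is greatly enhanced for the opposite spin. The $D^{*0}$ width is dominated by a Zeeman-shifted transverse state, and its spin average is roughly twice the mass-substitution value.

For the $\Psi(3770)$, Landau quantization redistributes the $D^+D^-$ strength without changing its integral. At fixed energy release, the transverse decay closes at half the field needed to close the longitudinal decay.
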